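\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Res}{Res}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathbf{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\title[On arithmetic and just infinite bireversible groups]{On arithmetic and just infinite groups generated by bireversible automata}
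\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an arithmeticity theorem for groups generated by bireversible automata: if such a group is Zariski dense in an adjoint simple complex algebraic group and satisfies a weak form of Mostow rigidity, then it is a definite $S$-arithmetic group of class number one.
We also show that an irreducible lattice in a product of adjoint simple groups over arbitrary local fields, if it is not virtually free, is generated by a bireversible automaton exactly when all the fields are non-archimedean and the lattice has class number one.
It follows that just infinite bireversible groups exist, which answers a question of Francoeur, and that bireversibility is not inherited by subgroups of finite index.
In the opposite direction, we prove that no just infinite branch group with the congruence subgroup property is bireversible.
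\end{abstract}

\maketitle

\section{Introduction}

\renewcommand{\thethm}{\Alph{thm}}

A group is called \emph{bireversible} if it is isomorphic to the group generated by a bireversible Mealy automaton (see Definition \ref{defn:Automaton}).
These automata were introduced by Macedo\'{n}ska, Nekrashevych and Sushchansky \cite{MNS}, who used them to describe a vertex stabiliser in the commensurator of a free group acting on its oriented Cayley graph.
The basic problem of the subject is to determine which groups are bireversible.

Many of the known examples come from number theory.
Glasner and Mozes \cite{GM} used arithmetic lattices to obtain free groups and groups with property (T), and Caprace and Vast \cite{CV} recently obtained affine $S$-arithmetic groups over function fields, a family that includes lamplighter groups.
On the other hand, Francoeur \cite[Proposition C]{Francoeur} showed that irreducible lattices in centre-free real semisimple Lie groups without compact factors are not bireversible, with the possible exception of the virtually free ones.
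One is thus led to ask whether the presence of arithmetic is an accident, and which arithmetic groups actually occur.

The first question is only meaningful for groups with some rigidity, since free groups are bireversible and have a great many faithful linear representations.
Recall that the \emph{abstract commensurator} $\Comm(G)$ of a group $G$ consists of the isomorphisms between finite index subgroups of $G$, two of which are identified if they agree on a subgroup of finite index.
If $G$ is Zariski dense in an adjoint simple complex algebraic group $\G$, then its commensurator in $\G(\C)$ embeds in $\Comm(G)$.
We say that $G$ is \emph{rigid in $\G$} if the image has finite index.
This is a weak form of the conclusion of Mostow's theorem, and it involves no discreteness or covolume assumption.
Our first result is that for bireversible groups, it forces arithmeticity.

The arithmetic groups that arise are of a very special kind.
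Throughout the article, a \emph{semisimple group} is a finite product $L=\prod_i\G_i(k_i)$, where each $k_i$ is a local field and each $\G_i$ is an adjoint, absolutely simple, isotropic $k_i$-group.
We write $L^+=\prod_i\G_i(k_i)^+$ for the subgroup generated by the unipotent radicals of the parabolic subgroups.
It is closed, normal and cocompact in $L$.
We say that a lattice $G\leq L$ has \emph{class number one} if
\[L^+\subseteq GU\]
for some compact open subgroup $U\leq L$.
Equivalently, all the $k_i$ are non-archimedean and some $G$-orbit in the Bruhat--Tits building of $L$ contains a whole $L^+$-orbit.
Such a lattice is necessarily cocompact.

\begin{thm}[Theorem \ref{thm:Arithmeticity}]\label{thm:ArithmeticityIntro}
Let $\G$ be an adjoint simple complex algebraic group and let $G\leq \G(\C)$ be a Zariski dense bireversible group that is rigid in $\G$.
Then, there exist a totally real number field $k$, a $k$-form of $\G$ that is compact at every archimedean place, and a finite set $S$ of non-archimedean places such that $G$ is an $S$-arithmetic subgroup of $\G(k)$.
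Furthermore, $G$ is a lattice of class number one in $\prod_{v\in S}\G(k_v)$.
\end{thm}

Our second result shows that the class number is the only obstruction.
It decides bireversibility for all irreducible lattices that are not virtually free, uniform or not, over local fields of any characteristic.

\begin{thm}[Theorem \ref{thm:Lattices}]\label{thm:LatticesIntro}
Let $G$ be an irreducible lattice in a semisimple group, and suppose that $G$ is not virtually free.
Then, $G$ is bireversible if and only if it has class number one.
\end{thm}

Francoeur asked whether a bireversible group can be \emph{just infinite}, meaning that it is infinite and all its proper quotients are finite \cite[Question 3.8]{Francoeur}.
Together with the normal subgroup theorem of Margulis, Theorem \ref{thm:LatticesIntro} gives a positive answer, and it also shows that such examples are scarce.

\begin{cor}[Corollary \ref{cor:JustInfinite}]\label{cor:JustInfiniteIntro}
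There exist just infinite bireversible groups with property (T), linear in any prescribed characteristic.
An irreducible lattice in a semisimple group of rank at least two has only finitely many bireversible subgroups of finite index.
In particular, the class of bireversible groups is not closed under taking subgroups of finite index.
\end{cor}

The other classical source of residually finite just infinite groups is the class of branch groups.
It contains the best known periodic automaton groups, which makes it a natural test case for the conjecture that every infinite bireversible group has an element of infinite order (see \cite{GK}).

\begin{thm}[Theorem \ref{thm:Branch}]\label{thm:BranchIntro}
A just infinite branch group with the congruence subgroup property is not bireversible.
In particular, neither the first Grigorchuk group nor any Gupta--Sidki group is isomorphic to a group generated by a bireversible automaton.
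\end{thm}

By \cite[Corollary B]{Francoeur}, our results have a geometric consequence.
Let $G$ be as in Theorem \ref{thm:BranchIntro}, or let $G$ be a finitely generated irreducible lattice of higher rank that does not have class number one.
Then, for every Cayley graph of $G$, the automorphisms that fix the identity and commensurate $G$ form a locally finite group.

We stress that we do not settle the conjecture mentioned above, nor the weaker question of whether every infinite bireversible group has exponential growth (see \cite{Klimann,FM}).

Let us indicate what is owed to earlier work.
The construction of automata in Theorem \ref{thm:LatticesIntro} is a variant of the one of Glasner and Mozes \cite{GM}, who work with groups acting simply transitively on the vertices of a product of graphs.
The bare existence of a just infinite bireversible group can also be deduced from their construction and the normal subgroup theorem, so the main content of Theorems \ref{thm:ArithmeticityIntro} and \ref{thm:LatticesIntro} lies in the converse direction and in the exact criterion.
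Arithmeticity theorems for linear lattices in products were obtained by Burger, Mozes and Zimmer \cite{BMZ} and by Caprace and Monod \cite{CM}, and lattice embeddings of $S$-arithmetic groups were studied by Bader, Furman and Sauer \cite{BFS}.
Our main tool, Theorem \ref{thm:Bounded}, is a short boundedness argument that needs no assumption on the automaton; we apply it through Furstenberg's lemma on invariant measures \cite{Furstenberg}.
The double commutator used for Theorem \ref{thm:BranchIntro} is a standard device in the study of groups with elements of small support (see for instance \cite{CLB}).

\subsection*{Organisation of the article}

Section \ref{sec:Preliminaries} translates bireversibility into the language of group factorisations and recalls what we need about lattices.
In Section \ref{sec:Bounded}, we prove the boundedness theorem.
We use it to prove Theorem \ref{thm:ArithmeticityIntro} in Section \ref{sec:Arithmeticity}, and Theorem \ref{thm:LatticesIntro} and Corollary \ref{cor:JustInfiniteIntro} in Section \ref{sec:Lattices}.
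Section \ref{sec:Branch} is devoted to Theorem \ref{thm:BranchIntro}.

\section{Preliminaries}\label{sec:Preliminaries}

\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}

\subsection{From automata to factorisations}\label{subsec:Factorisation}

We start by fixing our conventions.

\begin{defn}\label{defn:Automaton}
A \emph{Mealy automaton} $\M=(A,Q,\lambda,\rho)$ consists of finite sets $A$ and $Q$ together with maps $\lambda\colon Q\times A\to A$ and $\rho\colon Q\times A\to Q$.
It is \emph{bireversible} if the maps $\lambda(q,\cdot)$ for $q\in Q$, the maps $\rho(\cdot,a)$ for $a\in A$, and the map $(\lambda,\rho)\colon Q\times A\to A\times Q$ are all bijective.
In that case, each $q\in Q$ permutes the set $A^*$ of words by the rule $q(aw)=\lambda(q,a)\,\rho(q,a)(w)$, and $G_\M$ denotes the group generated by these permutations.
\end{defn}

Given a bireversible automaton $\M$, set
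\[\pi_1(\M)=\langle Q\sqcup A\mid qa=\lambda(q,a)\rho(q,a) \text{ for all } q\in Q,\ a\in A\rangle.\]

\begin{thm}[\cite{GM,BK}, see \protect{\cite[Theorem 2.4]{Francoeur}}]\label{thm:BK}
The subgroups $\langle Q\rangle$ and $\langle A\rangle$ of $\pi_1(\M)$ are free on $Q$ and $A$ and intersect trivially, and $\pi_1(\M)=\langle Q\rangle\langle A\rangle$.
Moreover, $G_\M\cong\langle Q\rangle/N$, where $N$ is the largest normal subgroup of $\pi_1(\M)$ contained in $\langle Q\rangle$.
\end{thm}

Whenever $G$ is a bireversible group, we choose $\M$ with $G=G_\M$ and use the following notation.
We put $\Lambda=\pi_1(\M)/N$ and $F=\langle A\rangle\leq\Lambda$.
Thus,
\[\Lambda=GF=FG,\qquad G\cap F=1,\]
and $G$ contains no non-trivial normal subgroup of $\Lambda$.
We let $\Sigma\subseteq G$ be the image of $Q\cup Q^{-1}$, we let $B=A\cup A^{-1}$, and we write $|\cdot|$ for the associated word lengths on $G$ and on $F$.
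Identifying $F$ with $\Lambda/G$, we obtain an action of $G$ on the set $F$, which we denote by $(g,f)\mapsto g\cdot f$.
It is characterised by $gf\in (g\cdot f)G$.

\begin{lemma}\label{lemma:Basic}
Let $G$ be a bireversible group.
\begin{enumerate}
\item For all $q\in\Sigma$ and $f\in F$, we have $qf\in (q\cdot f)\Sigma$.\label{item:Sections}
\item For all $g\in G$ and $f\in F$, we have $|g\cdot f|=|f|$. If moreover $fgf^{-1}\in G$, then $|fgf^{-1}|=|g|$.\label{item:Lengths}
\item Both $G$ and $F$ are commensurated by $\Lambda$.\label{item:Commensurated}
\end{enumerate}
\end{lemma}
\begin{proof}
A defining relation $qa=a'q'$ can be rewritten as
\[q^{-1}a'=aq'^{-1},\qquad q'a^{-1}=a'^{-1}q,\qquad q'^{-1}a'^{-1}=a^{-1}q^{-1}.\]
By bireversibility, each of the pairs $(q,a')$, $(q',a)$ and $(q',a')$ runs over $Q\times A$ when $(q,a)$ does.
Hence, $\Sigma B\subseteq B\Sigma$, and taking inverses gives $\Sigma B=B\Sigma$.
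By induction, $\Sigma^mB^n=B^n\Sigma^m$ for all $m$ and $n$.
This proves \ref{item:Sections}.
It also shows that the action of $G$ on $F=\Lambda/G$ and the action of $F$ on $G=\Lambda/F$ do not increase word lengths.
Being group actions, they preserve word lengths, which gives \ref{item:Lengths}.
In particular, both actions have finite orbits, which gives \ref{item:Commensurated}.
\end{proof}

By Lemma \ref{lemma:Basic} \ref{item:Commensurated}, conjugation defines a homomorphism $c\colon\Lambda\to\Comm(G)$.
It need not be injective on $F$, and the next lemma rules out two ways in which it could degenerate.

\begin{lemma}\label{lemma:Nondegenerate}
Let $G$ be a bireversible group.
\begin{enumerate}
\item If $c(F)$ is finite, then $G$ is finite.\label{item:FInfinite}
\item If the subgroup $D=\{g\in G\mid c(g)\in c(F)\}$ has finite index in $G$, then $G$ is virtually abelian.\label{item:DSmall}
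\end{enumerate}
\end{lemma}
\begin{proof}
\ref{item:FInfinite}
The group $F_1=F\cap\ker(c)$ has finite index in $F$, so it is finitely generated.
Therefore, it centralises a finite index normal subgroup $G_1$ of $G$.
Since $\Lambda=FG$, every conjugate of $G_1$ in $\Lambda$ has the form $fG_1f^{-1}$ with $f\in F$, and this depends only on $fF_1$.
The intersection of these finitely many conjugates is normal in $\Lambda$ and is a finite index subgroup of $G$.
It must be trivial, so $G$ is finite.

\ref{item:DSmall}
Let $d_1,\dots,d_r$ generate $D$ as a monoid, and choose $z_i\in\ker(c)$ with $z_iF=d_iF$.
Let $G_1$ be a finite index normal subgroup of $G$ that centralises every $z_i$.
Then, $G_1$ centralises the group $Z$ generated by the $G$-conjugates of the $z_i$.
For $x\in G$, we have $xd_iF=(xz_ix^{-1})xF$, so by induction $D\subseteq ZF$.

Let $d\in D$, and write $d=zf$ with $z\in Z$ and $f\in F$.
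For $x\in G_1$, we have $dxd^{-1}\in G_1$, and thus $fxf^{-1}=z^{-1}(dxd^{-1})z=dxd^{-1}$.
By Lemma \ref{lemma:Basic} \ref{item:Lengths}, $|dxd^{-1}|=|x|$.
It follows that the centraliser of every element of $G_1$ has finite index in $G$.
As $G_1$ is finitely generated, its centre has finite index in $G$.
\end{proof}

\subsection{From factorisations to automata}

The following criterion goes in the other direction.
It will be convenient that the two factors are allowed to intersect.

\begin{prop}\label{prop:Criterion}
Let $\Gamma$ be a finitely generated group with commensurated subgroups $G$ and $H$ such that $\Gamma=GH$ and $G\cap H$ is finite.
If $G$ is finitely generated and contains no non-trivial normal subgroup of $\Gamma$, then $G$ is bireversible.
\end{prop}
\begin{proof}
Let $\Phi=G\cap H$ and let $E=GE_0G$, where $E_0$ is a finite symmetric generating set of $\Gamma$ containing the identity.
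Since $G$ is commensurated, $E$ is a finite union of left cosets of $G$.
As $\Gamma=GH=HG$, each left (respectively right) coset of $G$ meets $H$ in exactly one left (respectively right) coset of $\Phi$.
Thus, $E\cap H$ is a finite set, partitioned both into left cosets and into right cosets of $\Phi$.
By Hall's marriage theorem, these two partitions have a common transversal $A\subseteq H$, and we get
\[E=\bigsqcup_{a\in A}aG=\bigsqcup_{a\in A}Ga.\]
Let $Q=G\cap HQ_0H$, where $Q_0$ is a finite generating set of $G$.
This set is finite, because $H$ is commensurated and $\Phi$ is finite.

For $g\in G$ and $a\in A$, there are unique $a'\in A$ and $g'\in G$ such that $ga=a'g'$.
If $g\in Q$, then $g'=a'^{-1}ga\in Q$, and we set $\lambda(g,a)=a'$ and $\rho(g,a)=g'$.
Let us check that the automaton $\M=(A,Q,\lambda,\rho)$ is bireversible.
The map $\lambda(q,\cdot)$ is bijective because $q$ permutes the cosets $aG$.
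If $q_1a=a_1q'$ and $q_2a=a_2q'$, then $a_1a_2^{-1}=q_1q_2^{-1}\in G$, so $a_1=a_2$ and $q_1=q_2$.
Hence, $\rho(\cdot,a)$ is bijective.
Lastly, if $q_1a_1=q_2a_2$, then $Ga_1=Ga_2$, so again $a_1=a_2$ and $q_1=q_2$.
Hence, $(\lambda,\rho)$ is bijective.

The rule $g(aw)=a'\,g'(w)$ defines an action of $G$ on $A^*$ whose image is $G_\M$.
If $g$ acts trivially, then it fixes every coset $a_1\cdots a_nG$ with $a_i\in A$.
Since $E^n=A^nG$, these are all the left cosets of $G$ in $\Gamma$, and our assumption gives $g=1$.
Therefore, $G\cong G_\M$.
\end{proof}

\subsection{Semisimple groups and their lattices}

Let $L=\prod_i\G_i(k_i)$ be a semisimple group.
Its \emph{rank} is the sum of the $k_i$-ranks of the $\G_i$.
We denote by $Y_L$ the product of the symmetric spaces and Bruhat--Tits buildings of the factors, with metrics normalised so that isomorphic factors give isometric spaces.
It is a proper CAT(0) space, and $L$ is a closed subgroup of $\Isom(Y_L)$.
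A lattice in $L$ is \emph{irreducible} if it is not commensurable with a product of lattices in two complementary proper subproducts of $L$.

We will use the following classical facts.

\begin{thm}\label{thm:Classical}
Let $G$ be a finitely generated irreducible lattice in a semisimple group $L$.
\begin{enumerate}
\item The projection of $G$ to each factor is Zariski dense and unbounded.\label{item:Density}
\item Every non-discrete closed subgroup of $L$ containing $G$ contains $L^+$.\label{item:Overgroups}
\item If $L$ is non-archimedean of rank one, then $G$ is virtually free.\label{item:RankOne}
\item Suppose that $L$ is neither $\PGL_2(\R)$ nor non-archimedean of rank one. Then, every isomorphism between finite index subgroups of $G$ is the conjugation by a unique isometry of $Y_L$ normalising $L$.\label{item:Rigidity}
\item Suppose that $L$ has rank at least two. Then, $G$ is just infinite. Moreover, there exist a global field $k$, a finite set $S$ of places containing the archimedean ones, a simply connected absolutely almost simple $k$-group $\mathbf{H}$, and a homomorphism $\varphi\colon\mathbf{H}(k)\to L^+$ with finite kernel such that $\varphi(\mathbf{H}(\mathcal{O}_S))$ is commensurable with $G$.\label{item:Margulis}
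\end{enumerate}
\end{thm}

For \ref{item:Density} and \ref{item:Overgroups}, see \cite[Chapter II]{Margulis}, and for \ref{item:RankOne}, see \cite{Lubotzky}.
Item \ref{item:Rigidity} is strong rigidity \cite{Mostow,Prasad73,Margulis,Venkataramana}, and \ref{item:Margulis} combines the normal subgroup theorem with the arithmeticity theorem \cite{Margulis,Venkataramana}.

The next lemma is a standard consequence of Furstenberg's argument \cite{Furstenberg}.

\begin{lemma}\label{lemma:NoMeasure}
Let $G$ be a countable subgroup of a semisimple group $L$ whose projection to each factor is Zariski dense and unbounded.
Then, $G$ preserves no probability measure on the visual boundary $\partial Y_L$.
\end{lemma}
\begin{proof}
The $L$-orbits in $\partial Y_L$ are the fibres of a continuous map to a spherical chamber, and the stabilisers are proper parabolic subgroups.
Suppose that there is a $G$-invariant probability measure.
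Disintegrating it and projecting to a suitable factor, we obtain a $G$-invariant probability measure $\nu$ on $(\G_i/\mathbf{P})(k_i)$, for some $i$ and some proper parabolic $k_i$-subgroup $\mathbf{P}$ of $\G_i$.

Embed $\G_i/\mathbf{P}$ equivariantly in a projective space $\mathbb{P}(W)$.
Among the subspaces of $W$ of least dimension whose projectivisation has positive measure, only finitely many maximise this measure.
Let $W_0$ be one of them.
It is preserved by a finite index subgroup $G_0\leq G$, and thus by $\G_i$, by Zariski density.
Since $\mathbb{P}(W_0)$ meets $\G_i/\mathbf{P}$, the morphism $\G_i\to\PGL(W_0)$ is non-trivial.
It therefore has finite kernel and is proper on $k_i$-points.
The restriction of $\nu$ to $\mathbb{P}(W_0)$ vanishes on all proper projective subspaces, so its stabiliser in $\PGL(W_0)$ is compact by Furstenberg's lemma.
Hence, the projection of $G_0$ to $\G_i(k_i)$ is bounded, a contradiction.
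\end{proof}

\section{Actions on proper CAT(0) spaces}\label{sec:Bounded}

In this section, we show that the two factors of $\Lambda=GF$ cannot both act in a non-trivial way on a proper CAT(0) space.
The idea is that $G$ preserves the distribution of a random walk on $F$ at every step.
If the walk escaped to infinity, it would produce a $G$-invariant measure on the boundary.

\begin{thm}\label{thm:Bounded}
Let $G$ be a bireversible group, let $\Lambda_0$ be a finite index subgroup of $\Lambda$ containing $G$, and let $F_0=F\cap\Lambda_0$.
Suppose that $\Lambda_0$ acts by isometries on a proper CAT(0) space $Y$ and that $G$ preserves no probability measure on $\partial Y$.
Then, the orbits of $F_0$ in $Y$ are bounded.
\end{thm}
\begin{proof}
Choose $r$ such that $P=\{f\in F_0\mid |f|\leq r\}$ generates $F_0$, and let $\mu$ be the uniform probability measure on $P$.
The set $P$ is symmetric and contains the identity.
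It is invariant under the action of $G$ on $F$, by Lemma \ref{lemma:Basic} \ref{item:Lengths} and the inclusion $G\leq\Lambda_0$.

We first claim that every convolution power $\mu^{*n}$ is $G$-invariant.
Let $g\in G$ and $f_1,\dots,f_n\in P$.
Set $g_0=g$, and define $g_j\in G$ recursively by $g_{j-1}f_j=(g_{j-1}\cdot f_j)g_j$.
Then,
\[g\cdot(f_1\cdots f_n)=(g_0\cdot f_1)(g_1\cdot f_2)\cdots(g_{n-1}\cdot f_n).\]
Since $g_{j-1}$ depends only on $g$ and $f_1,\dots,f_{j-1}$, the map $(f_j)_j\mapsto(g_{j-1}\cdot f_j)_j$ is a bijection of the set of $n$-tuples of elements of $P$.
The claim follows.

Now, suppose that the orbits of $F_0$ are unbounded.
Fix $o\in Y$, and let $\nu_n$ be the image of $\mu^{*n}$ under the map $f\mapsto fo$.
We claim that $\nu_n(K)\to 0$ for every bounded set $K\subseteq Y$.

Indeed, let $J$ be the closure of the image of $F_0$ in the locally compact group $\Isom(Y)$.
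It is not compact, so its left Haar measure $m$ is infinite.
Let $T$ be the operator of left convolution by $\mu$ on $L^2(J,m)$.
This is a self-adjoint contraction.
It does not have $-1$ as an eigenvalue, since $\mu(1)>0$.
It does not have $1$ as an eigenvalue either, since a fixed vector would be invariant under $F_0$, hence under $J$, hence constant.
By the spectral theorem, $T^n\to 0$ strongly.
If $C\subseteq J$ is compact and $W$ is a compact neighbourhood of the identity in $J$, then, viewing $\mu^{*n}$ as a measure on $J$, we have
\[\mu^{*n}(C)\,m(W)\leq\langle T^n1_W,1_{CW}\rangle\longrightarrow 0.\]
This proves the claim, because $J$ acts properly on $Y$.

Consequently, a subsequence of $(\nu_n)$ converges, on the compact space $Y\cup\partial Y$, to a probability measure $\nu$ supported on $\partial Y$.
Let $q\in\Sigma$ and let $\psi$ be a continuous function on $Y\cup\partial Y$.
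By the invariance of $\mu^{*n}$,
\begin{equation}\label{eq:Difference}
\int\psi\circ q\,d\nu_n-\int\psi\,d\nu_n=\sum_{f\in F_0}\mu^{*n}(f)\Big(\psi(qfo)-\psi\big((q\cdot f)o\big)\Big).
\end{equation}
By Lemma \ref{lemma:Basic} \ref{item:Sections}, the distance between $qfo$ and $(q\cdot f)o$ is at most $\max_{q'\in\Sigma}d(o,q'o)$, independently of $f$.
If a sequence in $Y$ converges to a point of $\partial Y$, then every sequence at bounded distance from it has the same limit.
Hence, $\psi(qfo)-\psi((q\cdot f)o)$ tends to $0$ as $d(o,fo)\to\infty$, and the right-hand side of \eqref{eq:Difference} tends to $0$ as $n\to\infty$.
Thus, $\nu$ is invariant under $\Sigma$, and therefore under $G$, contrary to our assumption.
\end{proof}

\section{Arithmeticity of rigid linear bireversible groups}\label{sec:Arithmeticity}

Let $\G$ be an adjoint simple complex algebraic group.
The \emph{trace field} of a subgroup $\Gamma\leq\G(\C)$ is the subfield of $\C$ generated by the numbers $\tr\Ad(\gamma)$ for $\gamma\in\Gamma$.
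We first recall some well-known properties of this field.

\begin{lemma}\label{lemma:TraceField}
Let $\Gamma\leq\G(\C)$ be Zariski dense, with trace field $k$.
\begin{enumerate}
\item There is a $k$-form of $\G$ such that $\G(k)$ contains the commensurator of $\Gamma$ in $\G(\C)$.\label{item:Vinberg}
\item If $k$ is a number field, then for any $k$-form with $\Gamma\leq\G(k)$, the group $\Gamma$ is Zariski dense in the restriction of scalars $\Res_{k/\Q}\G$.\label{item:Restriction}
\end{enumerate}
\end{lemma}
\begin{proof}
By a theorem of Vinberg \cite{Vinberg}, there is a $k$-form with $\Gamma\leq\G(k)$.
If $\gamma$ commensurates $\Gamma$, then conjugation by $\gamma$ sends a Zariski dense set of $k$-points to $k$-points, so it is defined over $k$.
As $\G$ is adjoint, $\gamma\in\G(k)$.
This proves \ref{item:Vinberg}.

For \ref{item:Restriction}, consider the Zariski closure of $\Gamma$ in $\prod_{\sigma\colon k\to\C}\G^\sigma(\C)$.
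It surjects onto each of the simple factors.
If it were a proper subgroup, then by Goursat's lemma its projection to some pair of factors, indexed by $\sigma\neq\sigma'$, would be the graph of an isomorphism of algebraic groups.
Such an isomorphism preserves $\tr\Ad$, so $\sigma$ and $\sigma'$ would agree on $k$, which is absurd.
\end{proof}

\begin{thm}\label{thm:Arithmeticity}
Let $G\leq \G(\C)$ be a Zariski dense bireversible group that is rigid in $\G$.
Then, there exist a totally real number field $k$, a $k$-form of $\G$ that is compact at every archimedean place, and a finite set $S$ of non-archimedean places such that $G$ is an $S$-arithmetic subgroup of $\G(k)$.
Furthermore, $G$ is a lattice of class number one in $\prod_{v\in S}\G(k_v)$.
\end{thm}
\begin{proof}
We regard the commensurator of $G$ in $\G(\C)$ as a finite index subgroup of $\Comm(G)$, and we let $\Lambda_0$ be its preimage under $c\colon\Lambda\to\Comm(G)$.
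Then, $\Lambda_0=GF_0$ with $F_0=F\cap\Lambda_0$, and $c$ restricts to a homomorphism $\Lambda_0\to\G(\C)$ that is the identity on $G$.

Let $\Delta=c(F_0)$.
This group is infinite by Lemma \ref{lemma:Nondegenerate} \ref{item:FInfinite}, and it is commensurated by $G$.
The identity component of its Zariski closure is thus non-trivial and normalised by $G$, so that $\Delta$ is Zariski dense.
Each of $G$ and $\Delta$ commensurates the other.
By Lemma \ref{lemma:TraceField} \ref{item:Vinberg}, they therefore have the same trace field $k$, and the group $G\Delta=c(\Lambda_0)$ is contained in $\G(k)$ for a suitable $k$-form.
The field $k$ is finitely generated, since $G$ is.

Every embedding of $k$ in a local field $E$ over which $\G$ is isotropic gives an action of $\Lambda_0$ on $Y_{\G(E)}$.
If $\G$ is anisotropic over $E$, then $\G(E)$ is compact.
Theorem \ref{thm:Bounded} and Lemma \ref{lemma:NoMeasure} thus give the following.
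\begin{equation}\label{eq:Dichotomy}
\begin{minipage}{0.8\textwidth}
For every embedding of $k$ in a local field $E$, at least one of the groups $G$ and $\Delta$ is bounded in $\G(E)$.
\end{minipage}
\end{equation}

Let us first show that $k$ is a number field.
If not, there are transcendental elements $s\in\tr\Ad(G)$ and $t\in\tr\Ad(\Delta)$.
Write $k$ as the function field of a smooth affine $\Q$-variety $V$ on which $s$ and $t$ are regular.
These functions are non-constant on each component of $V(\C)$, so the set of points where neither takes a real value is open and dense.
By the Baire category theorem, this set contains a point lying on no proper closed $\Q$-subvariety.
That point defines an embedding $\sigma\colon k\to\C$ with $\sigma(s),\sigma(t)\notin\R$.
However, a bounded subgroup of $\G^\sigma(\C)$ lies in a compact real form, so $\tr\Ad$ is real on it.
This contradicts \eqref{eq:Dichotomy}.

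By Lemma \ref{lemma:TraceField} \ref{item:Restriction}, both $G$ and $\Delta$ are Zariski dense in $\Res_{k/\Q}\G$.
If $v$ is an archimedean place, it follows from \eqref{eq:Dichotomy} that $\G(k_v)$, seen as a real algebraic group, has a Zariski dense compact subgroup.
Compact linear groups are real algebraic, so $\G(k_v)$ is compact.
In particular, $k$ is totally real.

Let $S$ be the set of places $v$ such that $G$ is unbounded in $\G(k_v)$, and let $L=\prod_{v\in S}\G(k_v)$.
The set $S$ consists of non-archimedean places.
Since $G$ is finitely generated, $S$ is finite and $G\cap\G(\mathcal{O}_S)$ has finite index in $G$.
The group $\G(\mathcal{O}_S)$ is discrete in $L$, because $\G$ is compact at the archimedean places, and hence so is $G$.
By \eqref{eq:Dichotomy}, the closure $U$ of $\Delta$ in $L$ is compact.

We claim that $U$ is open.
For a prime $p$, let $L_p$ be the product of the factors of $L$ at places above $p$, and let $U_p$ be the projection of $U$ to the $p$-adic Lie group $L_p$.
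The Lie algebra of $U_p$ over $\Q_p$ is invariant under $\Ad(\Delta)$.
As $\Delta$ is Zariski dense in $\Res_{k/\Q}\G$, it is an ideal in the Lie algebra of $L_p$.
It projects non-trivially to each simple summand, since the image of $U_p$ in each factor of $L_p$ is compact and infinite.
Thus, $U_p$ is open in $L_p$.
Now, $U$ has an open subgroup contained in a product of pro-$p$ subgroups of the groups $L_p$.
Such a subgroup is the product of its projections to the $L_p$, and the claim follows.

The closure of the group $G\Delta$ in $L$ is $J=GU$, which is therefore an open subgroup.
For $v\in S$, its projection to $\G(k_v)$ is open and unbounded.
The group $\G(k_v)^+$ is simple and has finite index in $\G(k_v)$, and all its proper open subgroups are compact, by theorems of Tits (see \cite{Prasad82} and \cite[Chapter I]{Margulis}).
Hence, the projection of $J$ contains $\G(k_v)^+$.
It follows that $J\cap\G(k_v)^+$ is an open normal subgroup of $\G(k_v)^+$, and is thus equal to it.

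We have shown that $L^+\subseteq GU$.
Therefore, $G$ is a cocompact lattice in $L$ of class number one.
Since a finite index subgroup of $G$ lies in the discrete group $\G(\mathcal{O}_S)$, these two groups are commensurable.
\end{proof}

\section{Bireversible lattices}\label{sec:Lattices}

For lattices, the rigidity needed to apply Theorem \ref{thm:Bounded} is available over all local fields, and Proposition \ref{prop:Criterion} provides a converse.

\begin{thm}\label{thm:Lattices}
Let $G$ be an irreducible lattice in a semisimple group $L$, and suppose that $G$ is not virtually free.
Then, $G$ is bireversible if and only if it has class number one.
\end{thm}
\begin{proof}
Suppose first that $G$ is bireversible, and so in particular finitely generated.
By Theorem \ref{thm:Classical} \ref{item:RankOne}, $L$ is not a non-archimedean group of rank one.
It is not $\PGL_2(\R)$ either.
Indeed, the non-uniform lattices of that group are virtually free, while the uniform ones are hyperbolic groups with circle boundary, which are not bireversible by \cite[Proposition C]{Francoeur}.

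Thus, Theorem \ref{thm:Classical} \ref{item:Rigidity} identifies $\Comm(G)$ with a subgroup of $\Isom(Y_L)$ normalising $L$, and $c$ defines an action of $\Lambda$ on $Y_L$ extending that of $G$.
By Theorem \ref{thm:Classical} \ref{item:Density}, Lemma \ref{lemma:NoMeasure} and Theorem \ref{thm:Bounded}, the closure $K$ of $c(F)$ in $\Isom(Y_L)$ is compact.
The closure of $c(\Lambda)$ is then $GK$, and
\[J=GK\cap L=G(K\cap L)\]
is a closed subgroup of $L$ that contains $G$ and is normalised by $K$.

We claim that $J$ is not discrete.
If it were, it would contain $G$ with finite index and would thus be finitely generated.
An open subgroup of $K$ would then centralise $J$, and so a finite index subgroup of $c(F)$ would be trivial in $\Comm(G)$.
This contradicts Lemma \ref{lemma:Nondegenerate} \ref{item:FInfinite}.

By Theorem \ref{thm:Classical} \ref{item:Overgroups}, we conclude that $L^+\subseteq G(K\cap L)$.
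Since $G$ is countable, the Baire category theorem shows that $K\cap L$ is open in $J$.
Hence, $L^+$ has a compact open subgroup, so $L$ has no archimedean factor.
The compact subgroup $K\cap L$ is then contained in a compact open subgroup $U\leq L$, and $L^+\subseteq GU$.

Conversely, suppose that $L^+\subseteq GU$ for some compact open subgroup $U\leq L$.
Then, $L$ is non-archimedean and $G$ is cocompact, hence finitely generated.
As $G$ is not virtually free, $L$ has rank at least two.
Let $k$, $S$, $\mathbf{H}$ and $\varphi$ be as in Theorem \ref{thm:Classical} \ref{item:Margulis}, and choose a place $v\notin S$ at which $\mathbf{H}$ is isotropic.
By strong approximation, $\mathbf{H}(k)$ is dense in $\mathbf{H}(k_v)$.
It therefore contains an element $\gamma_0$ with an eigenvalue of $v$-adic absolute value greater than $1$, in some fixed faithful representation of $\mathbf{H}$.
No non-trivial power of $\gamma_0$ lies in $\mathbf{H}(\mathcal{O}_S)\ker(\varphi)$, as this group is bounded in $\mathbf{H}(k_v)$.
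Thus, $\gamma=\varphi(\gamma_0)$ is an element of $L^+$ that commensurates $G$ and has no non-trivial power in $G$.

Let $\Gamma=\langle G,\gamma\rangle$ and $H=\Gamma\cap U$.
Since $\Gamma\leq GL^+\subseteq GU$, we have $\Gamma=GH$.
Both $G$ and $H$ are commensurated by $\Gamma$, and $G\cap H$ is finite, being discrete and relatively compact.

Suppose that $N\leq G$ is a non-trivial normal subgroup of $\Gamma$.
As $G$ is just infinite, $N$ has finite index in $G$.
It is thus a finitely generated lattice, and its centraliser in $L$ is trivial by Theorem \ref{thm:Classical} \ref{item:Density}.
Therefore, its normaliser is discrete and contains $N$ with finite index.
This forces a non-trivial power of $\gamma$ to lie in $N$, a contradiction.
By Proposition \ref{prop:Criterion}, $G$ is bireversible.
\end{proof}

\begin{cor}\label{cor:JustInfinite}
There exist just infinite bireversible groups with property (T), linear in any prescribed characteristic.
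An irreducible lattice in a semisimple group of rank at least two has only finitely many bireversible subgroups of finite index.
In particular, the class of bireversible groups is not closed under taking subgroups of finite index.
\end{cor}
\begin{proof}
Mumford \cite{Mumford} constructed a lattice in $\PGL_3(\Q_2)$ that is transitive on the vertices of the building.
Cartwright and Steger \cite{CS} constructed such lattices in $\PGL_n(\mathbb{F}_q((t)))$ for every $n\geq 3$ and every prime power $q$.
These lattices have class number one, as one sees by taking $U$ to be a vertex stabiliser.
They have property (T) and are just infinite, so they are not virtually free, and they are bireversible by Theorem \ref{thm:Lattices}.

For the second statement, fix a Haar measure $m$ on a semisimple group $L$ of rank at least two, and let $G\leq L$ be a bireversible irreducible lattice.
It is just infinite and not virtually cyclic, so it is not virtually free.
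By Theorem \ref{thm:Lattices}, we have $L^+\subseteq GU$ for some compact open subgroup $U$, which we may enlarge to the stabiliser of a cell of the building $Y_L$.
The subgroup $L^+U$ has finite index in $L$ and is contained in $GU$, so the covolume of $G$ is at most $[L:L^+U]\,m(U)$.
There are only finitely many $L$-orbits of cells, so this is bounded by a constant depending only on $L$.
Hence, the bireversible finite index subgroups of a given irreducible lattice have bounded index.
If there is at least one of them, the lattice is finitely generated, and so there are finitely many.

Lastly, the lattices of the first paragraph are infinite and residually finite, so they have infinitely many subgroups of finite index, most of which are not bireversible.
\end{proof}

\section{Branch groups}\label{sec:Branch}

Let $T$ be a locally finite rooted tree in which every vertex has at least two children, and let $G$ act faithfully on $T$ and transitively on each level.
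For a vertex $v$, we denote by $\partial T_v$ the set of ends passing through $v$, and by $R_v$ the subgroup of elements of $G$ acting trivially outside $\partial T_v$.
The group $G$ is a \emph{branch group} if, for each level, the product of the groups $R_v$ over that level has finite index in $G$.
In that case, none of the groups $R_v$ is abelian and $G$ is not virtually abelian (see \cite{BGS}).
The group $G$ has the \emph{congruence subgroup property} if every subgroup of finite index contains the pointwise stabiliser $\St(n)$ of some level $n$.

The first Grigorchuk group and the Gupta--Sidki groups are just infinite branch groups with the congruence subgroup property \cite{BGS,Pervova}, so the following theorem applies to them.

\begin{thm}\label{thm:Branch}
A just infinite branch group with the congruence subgroup property is not bireversible.
\end{thm}
\begin{proof}
Suppose that $G$ is such a group and that it is bireversible.
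By a theorem of R\"over \cite{Rover}, every isomorphism between finite index subgroups of a branch group is the conjugation by a unique homeomorphism of $\partial T$.
We may thus regard $\Comm(G)$ as a subgroup of $\Homeo(\partial T)$ containing $G$, and $c$ defines an action of $\Lambda$ on $\partial T$ extending that of $G$.
By the congruence subgroup property, there exists $n$ such that $b^{-1}\St(n)b\leq G$ for all $b\in B$.

We claim that for every vertex $v$, there exist $f\in F$ and a vertex $w$ of level $n$ such that $f(\partial T_w)\subseteq\partial T_v$.
Suppose that this fails for $v$, and let $g\in R_v$ be non-trivial.
For every $f\in F$, the element $f^{-1}gf$ acts trivially outside $f^{-1}(\partial T_v)$, so it fixes a point of $\partial T_w$ for each $w$ of level $n$.
Hence, if $f^{-1}gf$ belongs to $G$, then it belongs to $\St(n)$, and $(fb)^{-1}g(fb)\in G$ for all $b\in B$.
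By induction on $|f|$, all the $F$-conjugates of $g$ lie in $G$.
Since $\Lambda=FG$, so do all the $\Lambda$-conjugates of $g$.
This is impossible, because $G$ contains no non-trivial normal subgroup of $\Lambda$, and the claim is proved.

Applying the claim to a child of each vertex $w$ of level $n$, we find $f_w\in F$ and a vertex $w'$ of level $n$ with $f_w(\partial T_{w'})\subsetneq\partial T_w$.
The map $w\mapsto w'$ has a periodic point, and composing along its cycle gives $f\in F$ and a vertex $w$ with $f(\partial T_w)\subsetneq\partial T_w$.
Choose a vertex $v$ such that $\partial T_v\subseteq\partial T_w\setminus f(\partial T_w)$.
Then, $f^j(\partial T_v)$ is disjoint from $\partial T_v$ for all $j\geq 1$.

Let $g,h\in R_v$.
Since $F$ is commensurated, there exists $j\geq 1$ such that the conjugates of $f^j$ by $g$, $h$ and $hg$ all lie in $F$.
Let $u=gf^jg^{-1}f^{-j}$.
Then, $u$ and $huh^{-1}$ belong to $F$, and hence so does $huh^{-1}u^{-1}$.
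On the other hand, $c(u)=gy$, where $y=c(f^jg^{-1}f^{-j})$ is supported in $f^j(\partial T_v)$ and thus commutes with $g$ and $h$.
It follows that
\[c(huh^{-1}u^{-1})=hgh^{-1}g^{-1}.\]
Therefore, the subgroup $D=G\cap c(F)$ contains the derived subgroup $R_v'$.

As $F$ is commensurated by $G$, so is $D$.
Hence, $D$ contains a finite index subgroup of $R_{v'}'$ for each vertex $v'$ on the level of $v$, and thus a finite index subgroup of the direct product of these groups.
This product is a non-trivial normal subgroup of the just infinite group $G$, so $D$ has finite index in $G$.
By Lemma \ref{lemma:Nondegenerate} \ref{item:DSmall}, $G$ is virtually abelian, a contradiction.
\end{proof}

All the just infinite bireversible groups obtained in this article are arithmetic, which suggests the following question.

\begin{qu}
Is every just infinite bireversible group commensurable with a direct power of an $S$-arithmetic group?
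\end{qu}

\end{document}
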